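\documentclass[10pt,journal,compsoc,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rbi}{\mathrm{RBI}}

\begin{document}
\title{The Complexity of Nash Equilibrium in Trading Post Markets: A Structural Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}
We study the Trading Post game, in which agents with linear utilities divide fixed budgets among divisible goods, and each good is shared in proportion to the bids placed on it. The competitive equilibrium of such a market solves a convex program. We prove that computing an approximate Nash equilibrium is PPAD-complete, even with equal budgets and two interested agents per good. We also locate the onset of hardness in terms of a \emph{concentration index} $\Gamma$, which measures the share-weighted markup on a good in excess of its value at equal shares. A game has at most one Nash equilibrium with $\Gamma\le 4$, and this equilibrium can be computed to accuracy $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$. For every constant $\overline\Gamma>4$, the problem is PPAD-hard even if all equilibria satisfy $\Gamma\le\overline\Gamma$. When each good is contested by two agents, the threshold corresponds to a market share of $(2+\sqrt2)/4\approx 85.4\%$. Finally, we give conditions on budgets and valuations that place a market on the tractable side.
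\end{abstract}}
\maketitle

\section{Introduction}

We study a market in which each agent spreads a fixed budget over several goods, and receives of each good the fraction that her bid makes up of the total. This mechanism goes back to the trading posts of Shapley and Shubik \cite{SS}. It is known in computer systems as the proportional-share market \cite{FLZ}, and in contest theory as the lottery Colonel Blotto game \cite{Friedman}. If agents with linear utilities take prices as given, the outcome is the solution of the Eisenberg--Gale convex program \cite{EG}. If they anticipate their effect on prices, the outcome is a Nash equilibrium. To our knowledge, neither a polynomial-time algorithm nor a hardness result was known for finding one.

This paper settles that question, and shows how the answer depends on \emph{market concentration}.

\emph{Related Work:} \ Feldman, Lai, and Zhang \cite{FLZ} prove that an equilibrium exists if every good is valued by at least two agents. They ask how an equilibrium can be reached, and study the question by simulating best-response dynamics. They also solve an ``opposite-weight'' game with two agents and two goods, which acquires two additional equilibria when the larger weight exceeds $(2+\sqrt2)/4$. That example is the building block of our reduction. Br\^anzei, Gkatzelis, and Mehta \cite{BGM} show that equilibria are proportionally fair to each agent and attain at least half of the optimal Nash welfare. For two players with general valuations, Kim, Kim, and Kim \cite{KKK} give a method for finding all equilibria, and Li and Zheng \cite{LZ} give sufficient conditions for uniqueness.

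Our method starts from the analysis of supply function competition in power networks by Lin and Bitar \cite{LB}. They fix the variables that couple the nodes, and describe the equilibrium at each node by a convex program with modified costs. They then recover the coupling variables from a second convex program, and express their guarantees through structural indices of market power. The local program that we need is due to Johari and Tsitsiklis \cite{JT}. Our coupling variables are the reciprocals of the budget multipliers, as in the literature on pacing in auctions.

PPAD-hardness is known for several neighboring problems, including second-price pacing \cite{CKK} and discrete winner-take-all Blotto games \cite{BG,PK}. These results do not concern proportional allocation. Harks \cite{Harks} finds the curvature threshold for monotonicity of atomic splittable congestion games. Closest to our results in form, Hajiaghayi and Mahdavi \cite{HM} show that this threshold separates tractable from PPAD-hard classes of network Cournot games with concave polynomial demands. Their reduction uses cost functions that couple a firm's individual deliveries, and they give a polynomial-time algorithm when only total output matters. In the Trading Post game, the corresponding inverse demands are convex and the only coupling is the budget, so neither result applies.

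\emph{Our Contribution:} \ We decompose the game across goods in the manner of \cite{LB}. The resulting spending map is not a gradient, so the second convex program is unavailable. We show instead that, in logarithmic coordinates, the map is strictly monotone on a convex set, namely the set on which a concentration index $\Gamma$ is at most $4$. This gives uniqueness and a polynomial-time algorithm for equilibria with $\Gamma\le4$, for any number of agents and goods (Theorem~\ref{thm:easy}). We then show that an arbitrarily small excess over $4$ allows the game to simulate systems of cubic equations, and makes it PPAD-hard (Theorem~\ref{thm:hard}). In particular, computing an approximate Nash equilibrium of the linear Trading Post game is PPAD-complete.

\emph{Organization:} \ Section~\ref{sec:model} defines the game and its decomposition. Section~\ref{sec:NE} characterizes equilibria and treats the tractable regime. Section~\ref{sec:hard} proves hardness, and Section~\ref{sec:conc} lists the questions that remain. Three technical proofs are given in the appendices.

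\emph{Notation:} \ We write $\|\cdot\|$ for the maximum norm, $\|\cdot\|_1$ for the $\ell_1$ norm, and $(t)^+=\max\{t,0\}$. In computational statements, all data are rational and encoded in binary.

\section{Model and Formulation}\label{sec:model}

\subsection{The Trading Post Game}

There are $n$ agents and $m$ divisible goods in unit supply. Agent $i$ has a budget $B_i>0$ and a value $v_{ij}\ge0$ for good $j$, with $V_i:=\sum_jv_{ij}>0$. She chooses bids $b_{ij}\ge0$ with $\sum_jb_{ij}\le B_i$. The \emph{price} of good $j$, her \emph{market share} in it, and her payoff are
\[
p_j:=\sum_i b_{ij},\qquad x_{ij}:=\frac{b_{ij}}{p_j},\qquad \pi_i(b):=\sum_jv_{ij}x_{ij},
\]
where $x_{ij}=0$ if $b_{ij}=0$. Let $E:=\{(i,j):v_{ij}>0\}$. We write $N_j$ for the set of agents who value good $j$, $k_j:=|N_j|$ for their number, and $M_i$ for the set of goods that agent $i$ values. The following condition from \cite{FLZ} is in force throughout. Without it, an equilibrium need not exist.

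\begin{assumption}[No Uncontested Good]
Every good $j$ has $k_j\ge2$.
\end{assumption}

We use two elementary facts repeatedly. Multiplying an agent's bids by $1-t$ multiplies each of her shares by at least $1-t$. Raising $b_{ij}$ by $t>0$ raises $x_{ij}$ by $t(1-x_{ij})/(p_j+t)$. When $p_j>0$, the \emph{marginal value} of a bid is therefore
\[
g_{ij}:=v_{ij}(1-x_{ij})/p_j .
\]

\subsection{Solution Concept}

\begin{definition}[Nash Equilibrium]
A feasible profile $b$ is an \emph{$\varepsilon$-Nash equilibrium} ($\varepsilon$-NE) if $\pi_i(b_i',b_{-i})\le\pi_i(b)+\varepsilon V_i$ for every agent $i$ and every feasible $b_i'$. A \emph{Nash equilibrium} (NE) is a $0$-NE.
\end{definition}

The \emph{waste} of a profile is $W(b):=\sum_{(i,j)\notin E}b_{ij}$. We identify profiles without waste with vectors in $\R^E$. Put $\rho:=\min_{(i,j)\in E}v_{ij}/V_i$ and $p_0:=\rho\min_iB_i/24$.

\begin{lemma}[Price Floor]\label{lem:floor}
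If $\varepsilon<\rho/8$, then every $\varepsilon$-NE has $p_j>p_0$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $p_j\le p_0$. Some $i\in N_j$ has $x_{ij}\le1/2$. Let her multiply her bids by $1-\rho/8$ and add $\rho B_i/8\ge3p_j$ to good $j$. Her share of that good becomes at least $3/4$. She gains at least $v_{ij}/4-\rho V_i/8\ge\rho V_i/8$, a contradiction.
\end{proof}

\subsection{Decomposition Across Goods}\label{sec:decomp}

Only the budgets link one good to another. Suppose that agent $i$ converts utility into money at a fixed rate $\beta_i>0$, and ignores her budget. The game then splits into one game per good. At good $j$, there are $k=k_j$ agents with payoffs $a_ix_i-b_i$, where $a_i=\beta_iv_{ij}$. Following \cite{JT}, consider the \emph{local program} with modified valuations
\begin{equation}\label{eq:local}
\text{maximize}\ \ \sum_{i=1}^k a_i\Big(x_i-\frac{x_i^2}{2}\Big)\qquad\text{subject to}\ \ \sum_{i=1}^kx_i=1,\quad x\ge0 .
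\end{equation}
Its solution is $x_i=(1-p/a_i)^+$, where the multiplier $p>0$ is determined by $\sum_ix_i=1$. Thus $x_i<1$ and $a_i(1-x_i)/p\le1$, with equality if $x_i>0$. These are the first-order conditions of the agents' concave problems, so the bids $b_i=px_i$ form an equilibrium of the local game.

It will be useful to drop the constraint $x\ge0$ from \eqref{eq:local} and to write $a_i=e^{w_i}$. The price, shares, and bids of this \emph{relaxed local program} are smooth functions of $w\in\R^k$:
\begin{equation}\label{eq:phi}
P(w)=\frac{k-1}{\sum_ie^{-w_i}},\qquad x_i=1-y_i\ \ \text{with}\ \ y_i=P(w)e^{-w_i},\qquad \varphi_i(w)=P(w)\,x_i .
\end{equation}
Note that $y_i>0$ and $\sum_iy_i=k-1$. For $w\in\R^E$, we write $w_j=(w_{ij})_{i\in N_j}$ and define the \emph{spending map} $\varphi(w)\in\R^E$ good by good.

\begin{remark}[Negative Shares]
The relaxed program may assign negative shares. The equilibrium condition \eqref{eq:char} below excludes them. The relaxation lets us move between equilibria with different supports along straight lines.
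\end{remark}

\section{Nash Equilibrium}\label{sec:NE}

We first define two structural indices and characterize equilibria through the spending map. We then show that low concentration implies uniqueness and efficient computation.

\subsection{Structural Concentration Indices}

A marginal unit of good $j$ costs agent $i$ the amount $p_j/(1-x_{ij})$. Her relative markup over the price is thus $x_{ij}/(1-x_{ij})$. Our main index is the share-weighted average of these markups, less its value at equal shares.

\begin{definition}[Concentration Index]
The \emph{concentration index} of good $j$ at a profile $b$ is
\[
\Gamma_j(b):=\sum_{i\in N_j}\frac{x_{ij}^2}{1-x_{ij}}-\frac1{k_j-1},
\]
with $\Gamma_j(b)=\infty$ if one of these shares equals $1$. We put $\Gamma(b):=\max_j\Gamma_j(b)$.
\end{definition}

For the shares in \eqref{eq:phi}, the same expression equals $\sum_i1/y_i-k^2/(k-1)$, which is
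\begin{equation}\label{eq:gamma}
\gamma(w):=\frac{\big(\sum_ie^{w_i}\big)\big(\sum_ie^{-w_i}\big)-k^2}{k-1}=\frac{2}{k-1}\sum_{i<l}\big(\cosh(w_i-w_l)-1\big).
\end{equation}
In particular, $\gamma$ is convex and nonnegative, and $\gamma(0)=0$.

The second index depends only on the data of the game. It plays the role that the residual supply index plays in \cite{LB}.

\begin{definition}[Residual Budget Index]
For $(i,j)\in E$, let
\[
\rbi_{ij}:=\frac{\sum_{l\in N_j\setminus\{i\}}B_l}{B_iD_j},\qquad\text{where}\quad D_j:=\sum_{j'=1}^m\max_{l\in N_j}\frac{v_{lj'}}{v_{lj}} .
\]
\end{definition}

\subsection{Characterizing Nash Equilibrium}

Let $\ell_{ij}:=\log v_{ij}$ for $(i,j)\in E$, and define
\[
\Delta:=\Big\{b\in\R^E_+:\sum_{j\in M_i}b_{ij}=B_i\ \ \forall i\Big\},\qquad
f(w):=\min_{b\in\Delta}\ip{b}{w-\ell}=\sum_iB_i\min_{j\in M_i}(w_{ij}-\ell_{ij}).
\]
Two agents are \emph{twins} if they have the same budget and the same values.

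\begin{proposition}[Existence and Characterization]\label{prop:char}\leavevmode
\begin{enumerate}[(i)]
\item Given a game and $\varepsilon>0$, finding an $\varepsilon$-NE without waste is in PPAD. Moreover, the game has an NE in which twins bid alike.
\item A profile $b$ is an NE with $\Gamma(b)<\infty$ if and only if $b=\varphi(w)$ for some $w\in\R^E$ satisfying
\begin{equation}\label{eq:char}
\varphi(w)\in\Delta\qquad\text{and}\qquad\ip{\varphi(w)}{w-\ell}=f(w).
\end{equation}
In this case $e^{w_{ij}}=p_j/(1-x_{ij})$ and $\Gamma_j(b)=\gamma(w_j)$.
\end{enumerate}
\end{proposition}

The existence of an NE is due to \cite{FLZ}. The two refinements in statement (i) are proved in Appendix~\ref{app:ppad}.

\begin{proof}[Proof of statement (ii)]
Consider a profile with positive prices and $x_{ij}<1$ on $E$. Agent $i$ faces a positive opposing bid on every good in $M_i$. Her payoff is therefore concave, differentiable, and strictly increasing in her bids on those goods. She is best responding if and only if she spends her whole budget on goods in $M_i$ that maximize $g_{ij}$.

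Let $b$ be an NE with $\Gamma(b)<\infty$. By Lemma~\ref{lem:floor} this criterion applies, and so $b\in\Delta$. Define $w$ by $e^{w_{ij}}=p_j/(1-x_{ij})$. Since $\sum_{i\in N_j}(1-x_{ij})=k_j-1$, we have $P(w_j)=p_j$ and $\varphi(w)=b$. Since $g_{ij}=e^{\ell_{ij}-w_{ij}}$, the criterion gives \eqref{eq:char}.

Conversely, let $w$ satisfy \eqref{eq:char}. The profile $\varphi(w)$ has the prices and shares in \eqref{eq:phi}. Hence $p_j>0$, $x_{ij}<1$, and $g_{ij}=e^{\ell_{ij}-w_{ij}}$, and every agent meets the criterion.
\end{proof}

\subsection{Uniqueness and Efficient Computation}

\begin{theorem}[Tractability up to the Threshold]\label{thm:easy}
A game has at most one NE $b^*$ with $\Gamma(b^*)\le4$. There is a deterministic algorithm which, given $\varepsilon\in(0,1)$ and a game that has such an equilibrium, returns a rational $\varepsilon$-NE $b\in\Delta$ with $\|b-b^*\|\le\varepsilon$. Its running time is polynomial in the input size and $\log(1/\varepsilon)$.
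\end{theorem}

The hypothesis concerns a single equilibrium. The game may have other, more concentrated equilibria, and the algorithm needs no information about the support of $b^*$. The theorem rests on the following lemma, in which $\gamma$ plays two roles. It measures how far the Jacobian of $\varphi$ is from losing positivity, and its convexity keeps line segments inside the region where positivity holds.

\begin{lemma}[Monotonicity of Spending]\label{lem:mono}
Let $w,w'\in[-R,\infty)^k$ satisfy $\gamma(w)\le4$ and $\gamma(w')\le4$. Then
\[
\ip{\varphi(w)-\varphi(w')}{w-w'}\ \ge\ \frac{e^{-R}}{10^5k^2}\,\min\{1,\|w-w'\|\}^4 .
\]
\end{lemma}

\begin{proof}
Let $u=w-w'$. The left side equals $\int_0^1Q(s)\,ds$, where $Q(s)=u^\top D\varphi(w'+su)\,u$. Fix $s$, and evaluate $P,x,y,\gamma$ at $w'+su$. By convexity, $\gamma\le4$. Hence $x_i^2/y_i\le5$, which forces $y_i\ge1/7$. It follows that $P=y_ie^{w_i'+su_i}\ge e^{-R}/7$.

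Define
\[
\bar u=\frac{\sum_iy_iu_i}{k-1},\qquad t_i=u_i-\bar u,\qquad T=\Big(\sum_iy_it_i^2\Big)^{1/2}.
\]
Then $\bar u$ is a convex combination of the $u_i$, and $\sum_iy_it_i=0$. In the direction $u$, the derivative of $P$ is $P\bar u$ and that of $x_i$ is $y_it_i$. Therefore
\[
\frac{Q}{P}=\sum_i(\bar u+t_i)(x_i\bar u+y_it_i)=\bar u^2+\bar u\sum_i\Big(x_i-\frac{y_i}{k-1}\Big)t_i+T^2 .
\]
Expanding the square shows that
\[
\sum_i\frac1{y_i}\Big(x_i-\frac{y_i}{k-1}\Big)^2=\sum_i\frac{x_i^2}{y_i}-\frac1{k-1}=\gamma .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:Q}
Q\ \ge\ P\big(\bar u^2-\sqrt\gamma\,|\bar u|\,T+T^2\big).
\end{equation}
Let $o=\max_iu_i-\min_iu_i$, so that $|t_i|\le o$. We distinguish two cases.

Suppose that $o\le\|u\|/(4\sqrt k)$. Then $T\le\|u\|/4$ and $|\bar u|\ge3\|u\|/4$. By \eqref{eq:Q}, we have $Q\ge P(|\bar u|-T)^2\ge e^{-R}\|u\|^2/28$ for every $s$, which suffices.

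Suppose that $o>\|u\|/(4\sqrt k)$. We have $\|u\|^2\le(|\bar u|+\sqrt7\,T)^2\le8(\bar u^2+T^2)$ and $1-\sqrt\gamma/2\ge(4-\gamma)/8$. By \eqref{eq:Q},
\[
Q\ \ge\ P\Big(1-\frac{\sqrt\gamma}{2}\Big)(\bar u^2+T^2)\ \ge\ \frac{e^{-R}}{448}\,(4-\gamma)\,\|u\|^2 .
\]
By \eqref{eq:gamma}, the second derivative of $s\mapsto\gamma(w'+su)$ is at least $2o^2/k$. Hence $4-\gamma\ge s(1-s)o^2/k$. Integrating gives $\int_0^1Q\,ds\ge e^{-R}\|u\|^4/(448\cdot6\cdot16\,k^2)$, which also suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Let $b^*=\varphi(w^*)$ be an NE with $\Gamma(b^*)\le4$. As in the last proof, $1-x_{ij}\ge1/7$ on $E$. Lemma~\ref{lem:floor} then gives $p_0\le e^{w^*_{ij}}\le7\sum_lB_l$. So $\|w^*\|\le R$ for a positive integer $R$ that is computed from the data and is polynomially bounded in the input size. Put
\[
K:=\{w\in\R^E:\ \|w\|\le R+1,\ \ \gamma(w_j)\le4\ \ \forall j\},\qquad \alpha:=\frac{e^{-R-1}}{10^5n^2}.
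\]
Summing Lemma~\ref{lem:mono} over the goods yields
\begin{equation}\label{eq:lower}
\ip{\varphi(w)-b^*}{w-w^*}\ge\alpha\min\{1,\|w-w^*\|\}^4\qquad\text{for all }w\in K.
\end{equation}
For $h\in\Delta$ we have $\ip{h}{w^*-\ell}\ge f(w^*)=\ip{b^*}{w^*-\ell}$. We also have $\ip{b^*}{w-\ell}\ge f(w)$. Together these give
\begin{equation}\label{eq:upper}
\ip{h-b^*}{w-w^*}\le\ip{h}{w-\ell}-f(w)\qquad\text{for all }h\in\Delta,\ w\in\R^E .
\end{equation}
If $\varphi(w)$ is another NE with $\Gamma\le4$, then $w\in K$. Taking $h=\varphi(w)$ makes the right side of \eqref{eq:upper} zero, and \eqref{eq:lower} gives $w=w^*$.

The same two inequalities separate $w^*$ from any other point of $K$. Appendix~\ref{app:alg} turns this into an ellipsoid algorithm and accounts for finite precision.
\end{proof}

\subsection{Sufficient Conditions on Market Structure}

If $k_j=2$ and the two shares are $x$ and $1-x$, then $\Gamma_j=1/(x(1-x))-4$. In this case $\Gamma_j\le4$ holds exactly when the larger share is at most $(2+\sqrt2)/4$. The next result covers any number of bidders.

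\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}[(i)]
\item An NE in which no market share exceeds $\bar s:=\big(1+\sqrt{3/7}\big)/2\approx0.827$ has $\Gamma\le4$.
\item If $\rbi_{ij}\ge3/2$ for all $(i,j)\in E$, then the game has exactly one NE.
\item If every agent has a twin, then the game has exactly one NE in which twins bid alike.
\end{enumerate}
In each case, the algorithm of Theorem~\ref{thm:easy} computes the equilibrium in question.
\end{corollary}

By statement (iii), replicating the agents of any game once makes it tractable.

\begin{proof}
(i) By Proposition~\ref{prop:char} there is no waste, so the shares of the agents in $N_j$ sum to one. The convex function $\sum_ix_i^2/(1-x_i)$ attains its maximum over $\{0\le x_i\le\bar s,\ \sum_ix_i=1\}$ at a vertex. Every vertex is a permutation of $(\bar s,1-\bar s,0,\dots,0)$, where the value is $1/(\bar s(1-\bar s))-3=4$.

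(ii) Fix an NE and $(i,j)\in E$. An agent $l\in N_j\setminus\{i\}$ can multiply her bids by $1-t$ and add $tB_l$ to good $j$. Letting $t\downarrow0$ shows that $B_lg_{lj}\le\pi_l$. Since $1-x_{lj}\ge x_{ij}$, we get $B_lx_{ij}\le p_j\pi_l/v_{lj}$. Sum over $l$, use $\sum_{l\in N_j}\pi_l/v_{lj}\le D_j$, and multiply by $x_{ij}$. This gives $x_{ij}^2\sum_{l\in N_j\setminus\{i\}}B_l\le B_iD_j$. Thus every NE has $x_{ij}\le\sqrt{2/3}<\bar s$. Existence follows from Proposition~\ref{prop:char}, and uniqueness from (i) and Theorem~\ref{thm:easy}.

(iii) Such an NE exists by Proposition~\ref{prop:char}. Its shares are at most $1/2$, so (i) and Theorem~\ref{thm:easy} apply.
\end{proof}

\section{Hardness Beyond the Threshold}\label{sec:hard}

We now show that the constant $4$ in Theorem~\ref{thm:easy} cannot be increased.

\begin{theorem}[PPAD-Hardness]\label{thm:hard}
For every $\overline\Gamma>4$ there is a constant $\varepsilon_0>0$ such that each of the following problems is PPAD-hard:
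\begin{enumerate}[(i)]
\item finding an $\varepsilon_0$-NE without waste;
\item finding an $(\varepsilon_0/n^2)$-NE.
\end{enumerate}
This holds for games in which all budgets equal $1$, each good is valued by exactly two agents, each agent values at most nine goods, the values lie in a fixed finite set, and every NE satisfies $\Gamma\le\overline\Gamma$.
\end{theorem}

By Proposition~\ref{prop:char}, both problems are therefore PPAD-complete. Unless every problem in PPAD can be solved in polynomial time, no efficiently computable bidding dynamics reaches an $\varepsilon$-NE of every game within a number of rounds polynomial in the input size and $1/\varepsilon$. Theorems~\ref{thm:easy} and~\ref{thm:hard} also hold if agents must exhaust their budgets, as in \cite{FLZ}. Indeed, the algorithm returns a point of $\Delta$, and leaving money unspent never helps a deviating agent.

The idea of the reduction is that a pair of agents near the threshold responds to a small disturbance by its cube root. We connect many such pairs by goods of small value, and use this amplification to simulate a circuit.

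\subsection{A Two-agent Market}

For $k=2$, the local program \eqref{eq:local} assigns to an agent with value $a$, facing a rival with value $a'$, the bid
\[
\psi(a,a'):=\frac{a^2a'}{(a+a')^2}\le\frac a4 .
\]
Consider the opposite-weight game of \cite{FLZ}. Two agents, labeled $+$ and $-$, have values $(r,1)$ for one good and $(1,r)$ for another. At rates $\beta_\pm>0$, they spend
\[
S_\pm=\psi(r\beta_\pm,\beta_\mp)+\psi(\beta_\pm,r\beta_\mp).
\]
Put $\kappa:=r+1/r-6$ and $G:=(r\beta_++\beta_-)(\beta_++r\beta_-)$. Placing the terms over a common denominator gives
\[
S_++S_-=\frac{r(r+1)\beta_+\beta_-(\beta_++\beta_-)}{G},\qquad
S_+-S_-=\frac{r^2(r+1)\beta_+\beta_-(\beta_+-\beta_-)\big[(\beta_+-\beta_-)^2-\kappa\beta_+\beta_-\big]}{G^2}.
\]
Write $\beta_\pm=\bar\beta(1\pm z)$ with $|z|<1$. Then $G=r\bar\beta^2H$, where $H:=4z^2+(8+\kappa)(1-z^2)$, and
\begin{equation}\label{eq:pair}
S_++S_-=\frac{2\bar\beta(r+1)(1-z^2)}{H},\qquad
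\frac{S_+-S_-}{S_++S_-}=\frac{z\big(4z^2-\kappa(1-z^2)\big)}{H}.
\end{equation}
The linear term in the second expression vanishes at $r_0:=3+2\sqrt2$, where $\kappa=0$. With unit budgets and $r=r_0$, the equilibrium has $z=0$, concentration $\Gamma=4$, and common rate $\beta_0:=8/(r_0+1)$.

For $\kappa>0$, the values $z=0$ and $z=\pm\sqrt{\kappa/(4+\kappa)}$ give the three equilibria found in \cite{FLZ}. All three have $\Gamma\to4$ as $\kappa\downarrow0$. The uniqueness statement in Theorem~\ref{thm:easy} is therefore sharp as well.

\subsection{Cubic Systems}

A \emph{cubic system} consists of a directed graph without loops, a coefficient $A_{\nu\mu}\in\{-2,2\}$ for each arc $\mu\to\nu$, and a constant $c_\nu\in\{-3,-1,0,1\}$ for each vertex $\nu$. Each vertex has in-degree at most $2$ and total degree $d_\nu\le3$. A \emph{solution} is a real vector $\xi$ such that
\begin{equation}\label{eq:cubic}
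\Big|\xi_\nu^3-\sum_{\mu\to\nu}A_{\nu\mu}\xi_\mu-c_\nu\Big|\le\frac14\qquad\text{for all }\nu .
\end{equation}

\begin{lemma}\label{lem:cubic}
Finding a solution of a cubic system is PPAD-hard.
\end{lemma}

\begin{proof}
We reduce from \textsc{Pure-Circuit}, which Deligkas et al.\ \cite{DFHM} prove to be PPAD-complete. An instance consists of nodes and gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. One must assign values in $\{0,1,\bot\}$ to the nodes subject to the following rules.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
\end{itemize}
We may assume that each node is an input of at most one gate. Otherwise, attach a binary tree of PURIFY gates to the node, and let each gate read its own leaf. A value in $\{0,1\}$ is copied to all leaves, so a solution of the new instance solves the old one.

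Introduce two variables $\xi_u,\eta_u$ for each node $u$. With $\approx$ denoting equality within $1/4$, impose
\begin{align*}
&\xi_u^3\approx2\eta_u&&\text{for each node }u,\\
&\eta_{u''}^3\approx-2\xi_u-2\xi_{u'}-3&&\text{for each NOR gate with inputs }u,u'\text{ and output }u'',\\
&\eta_{u'}^3\approx2\xi_u+1,\quad\eta_{u''}^3\approx2\xi_u-1&&\text{for each PURIFY gate with input }u\text{ and outputs }u',u''.
\end{align*}
This is a cubic system. Given a solution, assign to $u$ the value $1$ if $\xi_u\ge1$, the value $0$ if $\xi_u\le-1$, and $\bot$ otherwise.

The largest absolute value $X$ of a variable satisfies $X^3\le4X+13/4$, so $X<3$. The first equation then gives $|\xi_u|<2$. If the right side of the equation for $\eta_u$ is at least $1$, then $\eta_u\ge3/4$ and $\xi_u^3\ge5/4$, so $u$ has value $1$. By symmetry, $u$ has value $0$ if that right side is at most $-1$.

At a NOR gate, the right side is at least $1$ if both inputs are $0$. It is at most $-2+4-3=-1$ if some input is $1$. At a PURIFY gate, both right sides are at least $1$ if $\xi_u\ge1$, and both are at most $-1$ if $\xi_u\le-1$. Moreover, the first is at least $1$ if $\xi_u\ge0$, and the second is at most $-1$ if $\xi_u\le0$. All gates are satisfied.
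\end{proof}

\subsection{The Reduction}

Fix a cubic system and a small rational constant $\delta>0$. In this subsection, the constants hidden in $O(\cdot)$ are absolute: they depend neither on $\delta$ nor on the system. Choose rationals $\omega>0$ and $r_\nu>1$, with $r_\nu$ depending on $\nu$ only through $d_\nu$, such that
\begin{equation}\label{eq:par}
\beta_0\omega=\tfrac92\delta^2+O(\delta^3),\qquad \kappa_\nu:=r_\nu+1/r_\nu-6=32\,d_\nu\delta^2+O(\delta^3).
\end{equation}
Thus $r_\nu=r_0+O(\delta^2)$. For each vertex $\nu$, create two agents $\nu^+$ and $\nu^-$ with unit budgets. There are three kinds of goods, and all values not listed below are zero.
\begin{itemize}
\item \emph{Main goods.} For each $\nu$, the agents $(\nu^+,\nu^-)$ value one good at $(r_\nu,1)$ and another at $(1,r_\nu)$.
\item \emph{Offset goods.} For each $\nu$ with $c_\nu\ne0$, the agents $(\nu^{-\sgn c_\nu},\nu^{\sgn c_\nu})$ value one good at $|c_\nu|\delta\omega\cdot(2,1)$.
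\item \emph{Link goods.} For each arc $\mu\to\nu$ and each sign $s$, call $\mu^s$ the sender and $\nu^{-s\sgn A_{\nu\mu}}$ the receiver. The sender and the receiver, in this order, value one good at $(2\omega,4\omega)$ and another at $(2\omega,\omega)$.
\end{itemize}
Each agent values at most nine goods. For small $\delta$, we have $V_i\le7$ and $5<r_\nu<6$.

The next lemma shows that the decomposition of Section~\ref{sec:decomp} describes approximate equilibria of this game. Its proof is in Appendix~\ref{app:stab}.

\begin{lemma}\label{lem:stab}
Let $\delta$ be sufficiently small. There are constants $C,\bar\varepsilon>0$, depending only on $\delta$, such that the following statements hold for every $\varepsilon$-NE $b$ with $0\le\varepsilon\le\bar\varepsilon$.
\begin{enumerate}[(i)]
\item The waste satisfies $W(b)\le140\,n^2\varepsilon$.
\item If $W(b)\le\varepsilon$, then the rates $\beta_i:=1/\max_{j\in M_i}g_{ij}$ lie in $(0,30]$. Moreover, for every agent $i$ and every good $j$ with $N_j=\{i,l\}$,
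\[
\Big|1-\sum_{j'\in M_i}b_{ij'}\Big|\le\sqrt\varepsilon\qquad\text{and}\qquad\big|b_{ij}-\psi(\beta_iv_{ij},\beta_lv_{lj})\big|\le C\sqrt\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose a rational $\varepsilon_1\in(0,\bar\varepsilon]$ with $(9C+1)\sqrt{\varepsilon_1}\le\delta^4$, and put $\varepsilon_0=\varepsilon_1/140$. By Lemma~\ref{lem:stab}(i), a solution $b$ of either problem is an $\varepsilon_1$-NE with $W(b)\le\varepsilon_1$. Compute its rates, and write $\beta_{\nu^\pm}=\bar\beta_\nu(1\pm z_\nu)$. We show that $\xi=z/\delta$ solves the cubic system.

Let $S_{\nu\pm}$ be the sum of the bids $\psi(\beta_iv_{ij},\beta_lv_{lj})$ of agent $i=\nu^\pm$ over her main goods. Let $L_{\nu\pm}$ be the corresponding sum over her other goods. By Lemma~\ref{lem:stab}(ii),
\begin{equation}\label{eq:budget}
S_{\nu\pm}+L_{\nu\pm}=1+O(\delta^4)\qquad\text{and}\qquad L_{\nu\pm}=O(\delta^2).
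\end{equation}

\emph{Part 1 (Main Goods):} \ Put $Z:=\max\{\delta,\max_\nu|z_\nu|\}$. In \eqref{eq:pair} we have $H=8-4z_\nu^2+O(\delta^2)\in[3,9]$. By \eqref{eq:budget}, the ratio in \eqref{eq:pair} is $O(\delta^2)$. Hence $z_\nu^3=O(\delta^2)$ for all $\nu$, and $Z=O(\delta^{2/3})$. Since $S_{\nu+}+S_{\nu-}=2+O(\delta^2)$, the two identities in \eqref{eq:pair} now give
\begin{equation}\label{eq:main}
\beta_{\nu^\pm}=\beta_0\big(1\pm z_\nu+O(Z^2)\big),\qquad S_{\nu+}-S_{\nu-}=z_\nu^3-8d_\nu\delta^2z_\nu+O(Z^4),
\end{equation}
where we used $\kappa_\nu/4=8d_\nu\delta^2+O(\delta^3)$.

\emph{Part 2 (Offset and Link Goods):} \ The function $\psi$ is homogeneous of degree one. Up to terms of second order in $(u,u')$,
\[
\psi\big(2(1+u),1+u'\big)=\tfrac49+\tfrac8{27}u+\tfrac4{27}u',\qquad
\psi\big(1+u,2(1+u')\big)=\tfrac29+\tfrac8{27}u-\tfrac2{27}u'.
\]
The offset good therefore contributes $-\tfrac29\beta_0\omega\,\delta c_\nu+O(\delta^3Z)=-c_\nu\delta^3+O(Z^4)$ to $L_{\nu+}-L_{\nu-}$.

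Consider a sender and a receiver with rates $\beta_0(1+u)$ and $\beta_0(1+u')$. On their two link goods, up to $O(\delta^2Z^2)$,
\[
\text{the sender bids }\ \tfrac29\beta_0\omega\,(4+4u),\qquad\text{and the receiver bids }\ \tfrac29\beta_0\omega\,(5+4u'+u).
\]
To first order, the receiver has no influence on the sender. Now take the difference between the two agents of a pair. The constant terms cancel exactly. By \eqref{eq:par} and \eqref{eq:main}, the arc $\mu\to\nu$ contributes
\[
8\delta^2z_\mu+O(Z^4)\ \text{ to }L_{\mu+}-L_{\mu-},\qquad\text{and}\qquad 8\delta^2z_\nu-\delta^2A_{\nu\mu}z_\mu+O(Z^4)\ \text{ to }L_{\nu+}-L_{\nu-}.
\]

\emph{Part 3 (Decoding):} \ Subtract the two budget equations \eqref{eq:budget} of the pair $\nu$. The terms $8d_\nu\delta^2z_\nu$ cancel, and we obtain
\begin{equation}\label{eq:z}
z_\nu^3=\delta^2\sum_{\mu\to\nu}A_{\nu\mu}z_\mu+c_\nu\delta^3+O(Z^4).
\end{equation}
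Since $Z=O(\delta^{2/3})$, the error term is at most $Z^3/2$ for small $\delta$. If $Z>\delta$, apply \eqref{eq:z} at a vertex with $|z_\nu|=Z$. This gives $Z^3\le7\delta^2Z+Z^3/2$. Hence $Z\le4\delta$ in every case. Dividing \eqref{eq:z} by $\delta^3$ shows that $\xi=z/\delta$ satisfies the equations in \eqref{eq:cubic} with error $O(\delta)$. For a small absolute constant $\delta$, the error is at most $1/4$. Both the game and $\xi$ are computed in polynomial time, so Lemma~\ref{lem:cubic} gives hardness.

\emph{Part 4 (Concentration):} \ Let $b$ be an exact NE. By Lemma~\ref{lem:stab} with $\varepsilon=0$, there is no waste and the bids are given exactly by $\psi$. Thus $\Gamma_j=q+1/q-2$, where $q\ge1$ is the ratio of the two numbers $\beta_iv_{ij}$, $i\in N_j$. By \eqref{eq:main} and Part 3, all rates equal $\beta_0+O(\delta)$. So $q=r_0+O(\delta)$ on main goods, and $q=2+O(\delta)$ on the others. It follows that $\Gamma(b)\le4+O(\delta)$, which is at most $\overline\Gamma$ for small $\delta$.
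\end{proof}

\section{Conclusion}\label{sec:conc}

Approximate Nash equilibria of the linear Trading Post game are PPAD-complete to compute, and the transition from tractability occurs exactly at concentration $\Gamma=4$. Several questions remain. \emph{First}, if concentration is measured by the largest market share alone, our threshold is exact for two bidders per good. For an arbitrary number of bidders, Corollary~\ref{cor} and Theorem~\ref{thm:hard} leave open the range between $0.827$ and $0.854$. \emph{Second}, our hardness result at constant accuracy applies to profiles without waste. With bids on worthless goods allowed, we prove hardness only at accuracy of order $1/n^2$. \emph{Finally}, our algorithm is centralized. It would be useful to know whether a natural bidding dynamics converges throughout the tractable regime.

\appendices

\section{Proof of Proposition \ref{prop:char}(i)}\label{app:ppad}

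Rescale the values so that $V_i=1$, and let $\varepsilon\in(0,1)$. For rates $\beta>0$, let $b(\beta)$ be the bids given by the local programs \eqref{eq:local}. This profile has no waste. Let $S_i:=\sum_jb_{ij}(\beta)$. Since $b_{ij}=\beta_iv_{ij}x_{ij}(1-x_{ij})$, we have $S_i\le\beta_i/4$.

The bids $b_i(\beta)$ maximize $\beta_i\pi_i-\sum_jb_{ij}$ against $b_{-i}(\beta)$. So no deviation within the budget raises $\pi_i$ by more than $(B_i-S_i)/\beta_i$. Hence $b(\beta)$ is an $\varepsilon$-NE whenever
\begin{equation}\label{eq:suff}
0\le B_i-S_i\le\varepsilon\beta_i\qquad\text{for all }i.
\end{equation}

Put $L=\min_iB_i$, $U=2\max_iB_i/\varepsilon$, $\theta=\varepsilon L/4$, and $t_i=B_i-\theta-S_i$. Define a map $F$ of $[L,U]^n$ into itself by letting $F_i(\beta)$ be the projection of $\beta_i+t_i$ onto $[L,U]$. We claim that $\|F(\beta)-\beta\|\le\theta$ implies \eqref{eq:suff}.
\begin{itemize}
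\item If $\beta_i+t_i<L$, then $\beta_i\le5L/4$ and $S_i\le5B_i/16$. This gives $t_i>0$, a contradiction.
\item If $\beta_i+t_i\in[L,U]$, then $|t_i|\le\theta$. So $0\le B_i-S_i\le2\theta\le\varepsilon\beta_i$.
\item If $\beta_i+t_i>U$, then $t_i>0$ and $\beta_i\ge U-\theta\ge B_i/\varepsilon$. So $0\le B_i-S_i\le\varepsilon\beta_i$.
\end{itemize}

The multiplier of \eqref{eq:local} is the maximum of $(|I|-1)/\sum_{i\in I}a_i^{-1}$ over nonempty sets $I$. The maximum is attained at a set of agents with the largest $a_i$. So $F$ can be evaluated exactly in polynomial time, and it has a Lipschitz constant of polynomial bit length. For such maps, finding a point with $\|F(\beta)-\beta\|\le\theta$ is in PPAD \cite[Sec.~2]{EY}.

Finally, $F$ preserves the compact convex set on which twins have equal rates. By Brouwer's theorem, for every $\varepsilon$ there is an $\varepsilon$-NE in which twins bid alike. Take a limit point as $\varepsilon\to0$. Its prices are positive by Lemma~\ref{lem:floor}, so the payoffs are continuous there. The payoff of any fixed deviation is continuous in the opposing bids. The limit is therefore an NE. \qed

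\section{The Algorithm of Theorem \ref{thm:easy}}\label{app:alg}

The use of ellipsoids for monotone problems goes back to L\"uthi \cite{Luthi}. We need the following consequence of the central-cut method \cite[Thm.~3.2.1]{GLS}. Let $\mathcal B\subseteq[-R-1,R+1]^E$ be an unknown cube of known radius $\varrho$. Suppose that, on each rational query $w$, a procedure either halts or returns a rational $g\ne0$ with $\ip{g}{w'-w}\le0$ for all $w'\in\mathcal B$. Then the ellipsoid method makes the procedure halt, and the number and bit length of its queries are polynomial in $|E|$, $\log R$, and $\log(1/\varrho)$.

\emph{Part 1 (Proximity Suffices):} \ At $b^*$, each agent faces opposing bids of at least $p_0/7$ on every good she values. As long as these remain above $p_0/14$, her share is Lipschitz with constant $14/p_0$ in her own bid and in the opposing total. A point of $\Delta$ within a sufficiently small constant multiple of $\varepsilon p_0/n$ of $b^*$ is therefore an $\varepsilon$-NE. After reducing $\varepsilon$, it suffices to find a rational point of $\Delta$ within $\varepsilon$ of $b^*$.

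\emph{Part 2 (A Stopping Test):} \ Let $\hat b(w)$ be the Euclidean projection of $\varphi(w)$ onto $\Delta$, and define
\[
\res(w):=\|\varphi(w)-\hat b(w)\|_1+\big[\ip{\hat b(w)}{w-\ell}-f(w)\big].
\]
Both terms are nonnegative, and $\res(w^*)=0$. Combining \eqref{eq:lower} with \eqref{eq:upper} for $h=\hat b(w)$ gives
\begin{equation}\label{eq:res}
\alpha\min\{1,\|w-w^*\|\}^4\le(2R+1)\res(w)\qquad\text{for all }w\in K.
\end{equation}
On the cube $\|w\|\le R+1$, the functions $\varphi$, $\hat b$, $\res$, $\gamma$, and $\nabla\gamma$ can be evaluated to any number of bits in polynomial time. Their formulas also yield a number $\Lambda\ge1$ of polynomial bit length with two properties on this cube. It bounds the $\ell_1$ norms of $\varphi$, of $\nabla\gamma$, and of the points of $\Delta$, and it is a Lipschitz constant for $\hat b$ and $\res$. Choose, in this order, rationals $\eta,\tau,\sigma,\zeta\in(0,1)$ of polynomial bit length such that
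\[
\Lambda\eta\le\frac\varepsilon2,\qquad(2R+1)\tau<\alpha\eta^4,\qquad\sigma\le\alpha\Big(\frac{\tau}{2\Lambda}\Big)^4,\qquad\zeta\le\frac{\sigma}{8\Lambda(R+1)}.
\]
Let $\mathcal B$ be the cube of radius $\varrho=\zeta/(6\Lambda)$ around $w^*$.

\emph{Part 3 (The Procedure):} \ If the query has a coordinate with $|w_{ij}|>R+1$, return the corresponding signed unit vector. Otherwise, proceed as follows.
\begin{enumerate}[(a)]
\item Estimate each $\gamma(w_j)$ within $\zeta/2$. If some estimate exceeds $4+3\zeta/2$, let $g$ be the gradient of $w\mapsto\gamma(w_j)$ and go to step (d). By convexity, $\ip{g}{w-w^*}\ge\gamma(w_j)-\gamma(w_j^*)\ge\zeta$.

\item Now $\gamma(w_j)\le4+2\zeta$ for all $j$. Since $\gamma$ is convex and $\gamma(0)=0$, the point $\tilde w:=(1-\zeta)w$ lies in $K$. Estimate $\res(\tilde w)$ within $\tau/4$. If the estimate is at most $3\tau/4$, then \eqref{eq:res} gives $\|\tilde w-w^*\|<\eta$, and so $\|\hat b(\tilde w)-b^*\|\le\varepsilon/2$. In this case, project a rational approximation of $\varphi(\tilde w)$ with Euclidean error at most $\varepsilon/2$ onto $\Delta$, output it, and halt.

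\item Now $\res(\tilde w)>\tau/2$, so $\|\tilde w-w^*\|\ge\tau/(2\Lambda)$. Find a vertex $h$ of $\Delta$ with $\ip{h}{\tilde w-\ell}\le f(\tilde w)+\sigma/4$, and let $g=\varphi(\tilde w)-h$. By \eqref{eq:lower} and \eqref{eq:upper}, $\ip{g}{\tilde w-w^*}\ge3\sigma/4$. Hence $\ip{g}{w-w^*}\ge3\sigma/4-2\Lambda(R+1)\zeta\ge\zeta$.

\item At this point $\|g\|_1\le2\Lambda$ and $\ip{g}{w-w^*}\ge\zeta$. Return a rational $\hat g$ with $\|\hat g-g\|_1\le\zeta/(4R+2)$.
\end{enumerate}
The vector returned in step (d) satisfies $\ip{\hat g}{w-w^*}\ge\zeta/2$ and $\|\hat g\|_1\le3\Lambda$. It is therefore nonzero, and $\ip{\hat g}{w'-w}\le3\Lambda\varrho-\zeta/2=0$ for all $w'\in\mathcal B$. So the procedure halts in step (b) after polynomially many queries. \qed

\section{Proof of Lemma \ref{lem:stab}}\label{app:stab}

Take $\bar\varepsilon\le1/10$. We first show that every agent has a main good of which her share is at most $9/10$. If not, both of her main goods have price below $10/9$, and her partner's payoff is at most $7/10+O(\delta^2)<1$. By bidding the whole budget on the good she values at $r_\nu$, the partner obtains at least $9r_\nu/19>2$. This gain exceeds $7\varepsilon$, a contradiction.

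\emph{Proof of statement (i):} \ Suppose that agent $i$ wastes the amount $t\le1$. Moving it to the main good just found raises her payoff by at least $t/(10(n+1))$. Hence $t\le70(n+1)\varepsilon\le140n\varepsilon$. Summing over the agents gives the claim.

\emph{Proof of statement (ii):} \ The rates do not depend on $\varepsilon$, so it suffices to treat $\varepsilon>0$. In this proof, $O(\cdot)$ may depend on $\delta$ but not on the cubic system, and $\bar\varepsilon$ is small in terms of $\delta$. The positive values lie in a finite set determined by $\delta$. By Lemma~\ref{lem:floor}, all prices are therefore bounded below by a positive constant that depends only on $\delta$. They are at most $2+\varepsilon\le3$. The main good found above shows that
\[
\lambda_i:=\max_{j\in M_i}g_{ij}\ge1/30 .
\]

Because prices are bounded below, an agent's shares have bounded second derivatives in her own bids, within distance $\sqrt\varepsilon$ of $b_i$. Suppose that at least $\sqrt\varepsilon$ of her budget is unspent or wasted. Moving that amount to a good that attains $\lambda_i$ gains at least $\sqrt\varepsilon/30-O(\varepsilon)>7\varepsilon$. This contradiction proves the first inequality. Similarly, if $b_{ij}\ge\sqrt\varepsilon$, then moving $\sqrt\varepsilon$ from good $j$ to a good that attains $\lambda_i$ gains at least $(\lambda_i-g_{ij})\sqrt\varepsilon-O(\varepsilon)$. Therefore
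\begin{equation}\label{eq:kkt}
b_{ij}\ge\sqrt\varepsilon\quad\Longrightarrow\quad 0\le\lambda_i-g_{ij}\le O(\sqrt\varepsilon).
\end{equation}

Let $N_j=\{i,l\}$. If $b_{ij}<\sqrt\varepsilon$, the price floor gives $b_{lj}\ge\sqrt\varepsilon$ and $1-x_{lj}=O(\sqrt\varepsilon)$. Then \eqref{eq:kkt} gives $\lambda_l=O(\sqrt\varepsilon)$, which contradicts $\lambda_l\ge1/30$. So \eqref{eq:kkt} applies to both agents. With $a_i=\beta_iv_{ij}$ and $a_l=\beta_lv_{lj}$, it reads
\[
1-x_{ij}=\frac{p_j}{a_i}\big(1+O(\sqrt\varepsilon)\big),\qquad 1-x_{lj}=\frac{p_j}{a_l}\big(1+O(\sqrt\varepsilon)\big).
\]
Since $W(b)\le\varepsilon$, we have $x_{ij}+x_{lj}=1+O(\varepsilon)$. Adding the two equations gives the price, and the second equation then gives the share:
\[
p_j=\frac{a_ia_l}{a_i+a_l}\big(1+O(\sqrt\varepsilon)\big),\qquad x_{ij}=\frac{a_i}{a_i+a_l}+O(\sqrt\varepsilon).
\]
As $p_j\le3$, we conclude that $b_{ij}=p_jx_{ij}=\psi(a_i,a_l)+O(\sqrt\varepsilon)$. \qed

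\end{document}
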